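\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\def\CC{\mathbb C}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\cO{\mathcal O}\def\cI{\mathcal I}
\newcommand{\ra}{\rightarrow}
\newcommand{\wh}{\widehat}

\title[Homotopy types of normal complete varieties]{Homotopy types of normal complete varieties via complete intersections and non-projective contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which homotopy types occur, in a given range of degrees, among normal complete varieties. We show that every finite complex with finite fundamental group admits an arbitrarily highly connected map to a normal complete complex variety. Thus the homotopy types of such varieties satisfy no restrictions in low degrees once the fundamental group is finite. The variety can be taken projective at the cost of a factor $K(\ZZ,2)$. Over every algebraically closed field, we construct normal complete varieties of positive dimension which are arbitrarily highly connected. In positive characteristic, this shows that the big Cartier divisor in a theorem of Holschbach, Schmidt and Stix cannot be dispensed with, whatever finite connectivity is assumed. The varieties are obtained by gluing birational contractions of a complete intersection in a product of projective spaces.
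\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a complete variety of positive dimension over an algebraically closed field $k$. If $X$ is projective or smooth, then it carries a divisor with non-zero class in $H^2$. Over $k=\CC$, smoothness imposes many further conditions on the homotopy type; for example, $X$ is formal \cite{DGMS}. In this paper we determine which conditions remain in low degrees when $X$ is only assumed to be normal and its fundamental group is finite.

The problem of approximating a given space by algebraic varieties goes back to Serre \cite{Serre}, who realised every finite group $G$ as the fundamental group of a smooth projective variety. Atiyah and Hirzebruch \cite{AH} observed that these Godeaux--Serre varieties approximate $K(G,1)\times K(\ZZ,2)$ in any prescribed range. Ekedahl \cite{Ekedahl} gave a homological extension to reductive groups, and weaker approximations of higher Eilenberg--MacLane spaces are studied in \cite{EM}. Smooth varieties cannot realise everything: by Morgan \cite{Morgan}, some finite simply connected complexes are not homotopy equivalent to any smooth variety, complete or not. At the other extreme, every finitely presented group is the fundamental group of a non-normal projective variety, by Simpson \cite{Simpson}; see also Kapovich and Koll\'ar \cite{KK}.

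Normal varieties lie between these two cases. Their fundamental groups share many properties with those of smooth varieties \cite{ADH}. On the other hand, they need not be projective \cite{Nagata}, and there are normal complete surfaces and complete toric threefolds without non-trivial line bundles \cite{Schroer,Eikelberg}. To our knowledge, the approximation problem for normal complete varieties of positive dimension was open even when the space to be approximated is a point.

\subsection{Highly connected varieties in arbitrary characteristic}

Our first result solves the problem for a point over every algebraically closed field.

\begin{thm}\label{main thm connected}
For every $n\geq 2$, there is a normal complete variety $X$ over $k$ of dimension
\[ n+1+\left(\lfloor n/2\rfloor+2\right)\left\lceil (n-1)/3\right\rceil \]
such that $\pi_1^{\text{\'et}}(X)=1$ and $H^i_{\text{\'et}}(X,\ZZ/\ell)=0$ for all $0<i\leq n$ and all primes $\ell$, including the characteristic of $k$. If $k=\CC$, then $X$ is $n$-connected in the classical topology.
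\end{thm}

In characteristic $p>0$, Holschbach, Schmidt and Stix \cite{HSS} prove that a normal variety $U$ with $H^1(U,\ZZ/p)=0$ and $H^2(U,\mu_\ell)=0$ for some prime $\ell\neq p$ is a point, provided that $U$ has a big Cartier divisor or has dimension at most two. Their theorem leaves open whether this last hypothesis is needed. By Theorem \ref{main thm connected} it is, and it cannot be replaced by vanishing in any fixed finite range of degrees.

The idea of the proof is that the topological quotient of a large projective space by a large linear subspace is highly connected. A product of $r$ such quotients is not algebraic, but we find subspaces of it which are. They are images of complete intersections, and they are covered by $r$ quasi-projective charts, one for each factor. In low degrees they have the cohomology of the join of $r$ copies of $\CC\PP^\infty$, which is $(3r-2)$-connected.

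\subsection{Arbitrary homotopy types over the complex numbers}

Recall that a map is \emph{$N$-connected} if it is bijective on $\pi_i$ for $i<N$ and surjective on $\pi_N$, for all base points. Our main result is the following.

\begin{thm}\label{main thm realisation}
Let $K$ be a finite connected CW complex with finite fundamental group and let $N\geq 2$.
\begin{enumerate}[label=\emph{(\roman*)}, leftmargin=0.8cm]
\item There is a normal complete complex variety $X$ of positive dimension and an $N$-connected map $K\ra X$.
\item There is a normal projective complex variety $X$ and an $N$-connected map $K\times\CC\PP^N\ra X$.
\end{enumerate}
\end{thm}

In particular, the spaces $K(G,1)$ for finite $G$, and $K(A,j)$ for finitely generated abelian $A$ and $j\geq 2$, are approximated by normal complete varieties with no auxiliary factor (Corollary \ref{cor postnikov}). Some hypothesis on the fundamental group is necessary (Remark \ref{rmk limits}).

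For the proof, we first arrange highly connected varieties in the pattern of the simplices of $K$, much as linear spaces are arranged in \cite{Simpson,KK}. This gives a reducible space $B$ approximating $K$. The remaining difficulty is to achieve normality. We construct a projective scheme $Z$ mapping onto $B$ with connected fibres, together with a highly connected embedding of $Z$ in a normal projective variety $W$. We then contract $Z$ to $B$ inside $W$. The combinatorics needed to make the fibres connected is explained in Appendix \ref{appendix}.

\section{Background on complete intersections and contractions}

Let $k$ be an algebraically closed field. A variety is an integral separated $k$-scheme of finite type, and points are closed points. We write $H^i$ for \'etale cohomology with coefficients in $\ZZ/\ell$, where $\ell$ is any prime, possibly the characteristic of $k$. Statements about homotopy groups of complex varieties refer to the classical topology. We use freely that a complete complex variety can be triangulated compatibly with finitely many closed subvarieties.

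\subsection{Complete intersections}

We need the Lefschetz theorem for singular complete intersections in the following form.

\begin{lemma}\label{lem lefschetz}
Let $P$ be a product of projective spaces and let $W\subset P$ be a complete intersection of ample divisors, of dimension $d\geq 2$. Then $W$ is connected, $\pi_1^{\text{\'et}}(W)=1$ and $H^i(P,W)=0$ for $i\leq d$. If $k=\CC$, the inclusion $W\subset P$ is $d$-connected.
\end{lemma}
\begin{proof}
Let $D=\dim P$. The smooth variety $P\setminus W$ is a union of $D-d$ affine open sets. If $\ell$ is invertible in $k$, its cohomology therefore vanishes in degrees $\geq 2D-d$, and Poincar\'e duality gives $H^i(P,W)=0$ for $i\leq d$.

Suppose that $\ell$ is the characteristic. The inverse of an ample line bundle on $P$ has cohomology only in degree $D$, so the Koszul resolution gives $H^i(P,\cI_W)=0$ for $i\leq d$. We conclude by the Artin--Schreier sequence $0\ra j_!\ZZ/\ell\ra\cI_W\ra\cI_W\ra 0$, where $j$ is the inclusion of $P\setminus W$.

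The fundamental group of a projective local complete intersection of dimension at least $3$ does not change on passing to an ample divisor; see \cite[X.3.4 and XII.3.5]{SGA2} for the \'etale group and \cite[Part II, \S1.2]{GM} for the topological one. Hence $W$ is simply connected. The last claim now follows from the relative Hurewicz theorem, as $\ell$ is arbitrary.
\end{proof}

The next lemma is a variant of the Bertini theorems of Altman and Kleiman \cite{AK}.

\begin{lemma}\label{lem bertini}
Let $Q$ be a projective variety of dimension $D$ and let $2\leq d<D$. Let $Z,F\subset Q$ be closed subsets such that $\dim Z\leq d-2$, the codimension of $F$ is greater than $d$, and the singular locus of $Q$ lies in $F\setminus Z$. Suppose we are given finitely many morphisms $p_j$ from $Q$ to projective spaces, all of whose fibres have codimension greater than $2d$.

Then there are $D-d$ ample Cartier divisors on $Q$ whose intersection $W$ is normal of pure dimension $d$, such that $Z\subset W$, $W\cap F\subset Z$ and each $p_j$ is injective on $W\setminus Z$.
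\end{lemma}
\begin{proof}
Choose a very ample line bundle $\cO(1)$ and $e\geq 1$ such that $\cI_Z(e-1)$ is globally generated. Then the sections of $\cI_Z(e)$ separate points and tangent vectors on $Q\setminus Z$. Let $W$ be cut out by a general tuple of $D-d$ such sections.

Passing through a point of $Q\setminus Z$ imposes $D-d$ independent conditions on the tuple, so $W$ misses $F\setminus Z$. In particular, $W$ lies in the smooth locus of $Q$. Passing through two distinct points of $Q\setminus Z$ imposes $2(D-d)$ conditions, whereas the pairs of points with the same image under $p_j$ form a set of dimension less than $2D-2d$. Hence $p_j$ is injective on $W\setminus Z$.

By Bertini's theorem, $W\setminus Z$ is smooth of dimension $d$. Every component of $W$ has dimension at least $d$, so none is contained in $Z$. Thus $W$ is a local complete intersection which is regular in codimension one, and so it is normal.
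\end{proof}

\subsection{Gluing contractions}

Gluing different contractions of one projective variety is a classical source of non-projective varieties (\textit{cf.}\ \cite{Nagata,Schroer}). We will use it in the following form.

\begin{lemma}\label{lem contraction}
Let $Y$ be a normal projective variety, with an equivalence relation on its points whose classes are closed and connected. Suppose that $Y$ is covered by finitely many open sets $V_j$ which are unions of classes. Suppose also that each $V_j$ has a proper morphism to a quasi-projective variety whose non-empty fibres are finite unions of classes.

Then there is a normal complete variety $X$ and a surjective morphism $q\colon Y\ra X$, with $q_*\cO_Y=\cO_X$, whose fibres are the classes.
\end{lemma}
\begin{proof}
Let $q_j\colon V_j\ra U_j$ be the Stein factorisation of the given morphism. Then $U_j$ is a normal quasi-projective variety and the fibres of $q_j$ are the classes in $V_j$. As $V_i\cap V_j$ is a union of classes, it is the preimage of open sets $U_{ij}\subset U_i$ and $U_{ji}\subset U_j$. The rigidity lemma \cite[Lemma 1.15]{Debarre} gives a unique isomorphism $U_{ij}\simeq U_{ji}$ under $V_i\cap V_j$.

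By uniqueness, these isomorphisms glue the $U_j$ to a normal integral scheme $X$ of finite type, with a proper surjection $q\colon Y\ra X$. The diagonal of $X$ is the image of the diagonal of $Y$ under the proper map $q\times q$, so $X$ is separated. It is complete because $Y$ is.
\end{proof}

Since $q$ is a closed surjection with connected fibres, a connected covering of $X$ pulls back to a connected covering of $Y$. Therefore $X$ is simply connected if $Y$ is, both in the \'etale and in the classical topology.

\subsection{Spaces covered by highly connected pieces}

For composable maps $h$ and $g$ such that $gh$ is $N$-connected, we note that $h$ is $N$-connected if $g$ is $(N+1)$-connected, and that $g$ is $N$-connected if $h$ is. We write $P^{(N)}$ for the $N$-skeleton of a CW complex $P$.

\begin{lemma}\label{lem nerve}
Let $E$ be a finite polyhedral complex. Let $T$ be a finite CW complex covered by subcomplexes $T_c$, indexed by the closed cells $c$ of $E$, such that $T_c\cap T_{c'}=T_{c\cap c'}$, where $T_\emptyset=\emptyset$. Let $g\colon T\ra P$ be a map to a connected finite CW complex whose restriction to each $T_c$ is $n$-connected.

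If $N\geq 2$ and $n>N+\dim E$, then there is an $N$-connected map $h\colon E\times P^{(N)}\ra T$ such that $gh$ is homotopic to the projection to $P^{(N)}\subset P$.
\end{lemma}
\begin{proof}
We construct $h$ and the homotopy by induction on the cells of $E$, in such a way that $h(c\times P^{(N)})\subset T_c$. The extension from $\partial c\times P^{(N)}$ to $c\times P^{(N)}$ exists by the homotopy extension and lifting property \cite[Chapter 10, \S3]{May}, as $\dim c+N\leq n$. Since $n>N$, each map $c\times P^{(N)}\ra T_c$ is $N$-connected.

A map between unions of two subcomplexes is $N$-connected if it is so on both pieces and on their intersection \cite[Theorem 6.7.9]{tomDieck}. We conclude by induction on the number of cells, writing $E=E'\cup c$ with $c$ a maximal cell and $E'\cap c=\partial c$.
\end{proof}

\section{Highly connected complete varieties}\label{sec connected}

Throughout this section, we fix integers $n\geq 2$ and $r\geq 1$ and a finite simplicial complex $K$, whose simplices are by convention non-empty. For Theorem \ref{main thm connected}, it suffices to take $K$ to be a point; the general case is needed in \S\ref{sec realisation}.

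\subsection{A nested system of complete intersections}

Let $m=\lfloor n/2\rfloor$ and $[r]=\{1,\dots,r\}$. For a simplex $\sigma$ of $K$ and a non-empty subset $J\subset[r]$, let
\[ d(\sigma,J)=n+1+2\dim\sigma+(m+2)(|J|-1). \]
Fix any integer $M$ with $M>2d(\sigma,J)$ for all $\sigma$ and $J$. For $j\in[r]$, let $P_j$ be a copy of $\PP^M$ and let $\Pi_j\subset P_j$ be a linear subspace of dimension $m$. We write $P_J=\prod_{j\in J}P_j$ and $\Pi_J=\prod_{j\in J}\Pi_j$, and we denote the coordinates of a point $x\in P_J$ by $x_j$.

\begin{prop}\label{prop system}
There are normal complete intersections $Y_{\sigma,J}\subset P_J$ of ample divisors, of dimension $d(\sigma,J)$, and open subsets $Y^\circ_{\sigma,J}\subset Y_{\sigma,J}$ with the following properties.
\begin{enumerate}[label=\emph{(\roman*)}, leftmargin=0.8cm]
\item For each $j\in J$, the projection $Y^\circ_{\sigma,J}\ra P_j$ is injective and its image misses $\Pi_j$.
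\item For fixed $J$, the sets $Y^\circ_{\sigma,J}$ are pairwise disjoint.
\item We have
\begin{equation}\label{eq strata}
Y_{\sigma,J}=\bigsqcup_{\tau\subset\sigma}\ \bigsqcup_{\emptyset\neq I\subset J}\Pi_{J\setminus I}\times Y^\circ_{\tau,I}.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
We proceed by induction along a total order on the pairs $(\sigma,J)$ which refines inclusion. With the convention $Y_{\sigma,\emptyset}=\emptyset$, let
\[ Z=\bigcup_{\tau\subsetneq\sigma}Y_{\tau,J}\ \cup\ \bigcup_{j\in J}\Pi_j\times Y_{\sigma,J\setminus\{j\}}\ \subset P_J. \]
Then $\dim Z\leq d(\sigma,J)-2$. Let $F$ be the union of the loci $\{x_j\in\Pi_j\}$ for $j\in J$ and of all the $Y_{\tau,J}$ constructed so far. It has codimension greater than $M/2$, and hence greater than $d(\sigma,J)$. The fibres of the projections $P_J\ra P_j$ have codimension $M$.

Let $Y_{\sigma,J}$ be the complete intersection given by Lemma \ref{lem bertini}, and let $Y^\circ_{\sigma,J}=Y_{\sigma,J}\setminus Z$. Then (i) and (ii) hold by that lemma. Equation \eqref{eq strata} follows by induction, and the union is disjoint by (i) and (ii).
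\end{proof}

By Lemma \ref{lem lefschetz}, each $Y_{\sigma,J}$ is a simply connected normal variety, and the restriction $H^i(P_J)\ra H^i(Y_{\sigma,J})$ is bijective for $i\leq n$. From \eqref{eq strata}, we obtain the equalities of sets
\begin{equation}\label{eq intersections}
Y_{\sigma,J}\cap Y_{\tau,J}=Y_{\sigma\cap\tau,J}\qquad\text{and}\qquad Y_{\sigma,J}\cap\{x_j\in\Pi_j\}=\Pi_j\times Y_{\sigma,J\setminus\{j\}},
\end{equation}
where $Y_{\emptyset,J}=\emptyset$.

\subsection{Contracting the linear subspaces}

For the rest of this section, we fix $\sigma$ and write $Y_J=Y_{\sigma,J}$. In order to compute cohomology, we contract the subspaces $\Pi_j$ one at a time.

\begin{defn}
Let $A$ and $S$ be disjoint subsets of $[r]$ with $J=A\cup S\neq\emptyset$. Two points $x,x'\in Y_J$ are \emph{$S$-equivalent} if for each $j\in J$ either $x_j=x'_j$, or else $j\in S$ and $x_j,x'_j\in\Pi_j$.
\end{defn}

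\begin{lemma}\label{lem XAS}
There is a simply connected normal complete variety $X(A,S)$ and a surjection $q\colon Y_J\ra X(A,S)$, with $q_*\cO=\cO$, whose fibres are the $S$-equivalence classes. Moreover, $\dim X(A,S)=d(\sigma,J)$.
\end{lemma}
\begin{proof}
By \eqref{eq strata}, each class is a product of some of the $\Pi_j$ with a point, and so is closed and connected. The open sets $V_j=\{x_j\notin\Pi_j\}$ for $j\in J$ are unions of classes. They cover $Y_J$, because $I$ is non-empty in \eqref{eq strata}.

Consider the projection from $V_j$ to the open set $\{x_j\notin\Pi_j\}$ in $P_{A\cup\{j\}}$. It is proper and constant on classes. A stratum $\Pi_{J\setminus I}\times Y^\circ_{\tau,I}$ meeting $V_j$ has $j\in I$. On this stratum, $x_j$ determines all $x_i$ with $i\in I$, by Proposition \ref{prop system}(i). Hence each fibre of the projection contains at most one class from each stratum, and Lemma \ref{lem contraction} applies. Finally, the classes in the dense open set $Y^\circ_{\sigma,J}$ are points, which gives the dimension.
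\end{proof}

By the rigidity lemma, the projection $Y_J\ra P_A$ factors through $X(A,S)$. Now let $s\in S$ and $S'=S\setminus\{s\}$, and assume $|J|\geq 2$. Let
\[ X=X(A,S),\qquad X^+=X(A\cup\{s\},S'),\qquad X'=X(A,S'). \]
The rigidity lemma and \eqref{eq intersections} give a commutative square
\begin{equation}\label{eq square}
\begin{tikzcd}
\Pi_s\times X' \arrow[r] \arrow[d] & X^+ \arrow[d]\\
X' \arrow[r] & X
\end{tikzcd}
\end{equation}
of morphisms over $P_A$. On points, the horizontal maps are injective, the square is cartesian, and $X^+\ra X$ is bijective over the complement of the image of $X'$. Proper base change holds for all torsion coefficients, and so we obtain
\begin{equation}\label{eq excision}
H^i(X,X')\simeq H^i(X^+,\Pi_s\times X')\quad\text{for all }i.
\end{equation}

\subsection{Cohomology of the contractions}

As long as one factor is left uncontracted, the contracted factors are invisible in low degrees.

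\begin{prop}\label{prop partial}
If $A\neq\emptyset$, then $H^i(P_A)\ra H^i(X(A,S))$ is bijective for $i\leq n$.
\end{prop}
\begin{proof}
We use induction on $|S|$, for all $A$ simultaneously. For $S=\emptyset$, we have $X(A,S)=Y_A$ and the claim holds by Lemma \ref{lem lefschetz}. Otherwise, we use the square \eqref{eq square}. For $i\leq n$, consider the maps
\[ H^i(P_s\times P_A)\ra H^i(X^+)\ra H^i(\Pi_s\times X'). \]
The first is bijective by induction. The composition is bijective by induction and the K\"unneth formula, because $H^i(P_s)\simeq H^i(\Pi_s)$ for $i\leq 2m+1$ and $n\leq 2m+1$. Hence the second map is bijective for $i\leq n$, and the groups in \eqref{eq excision} vanish for $i\leq n$.

It follows that $H^i(X)\ra H^i(X')$ is injective for $i\leq n$. The composition $H^i(P_A)\ra H^i(X)\ra H^i(X')$ is bijective by induction, so both maps are bijective.
\end{proof}

\begin{thm}\label{thm join}
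For non-empty $S\subset[r]$, we have $H^i(X(\emptyset,S))=0$ for $0<i\leq\min(n,3|S|-2)$.
\end{thm}
\begin{proof}
For $|S|=1$, this holds because $X(\emptyset,S)$ is simply connected. For $|S|\geq 2$, we use the square \eqref{eq square} with $A=\emptyset$. By \eqref{eq excision}, there is a Mayer--Vietoris sequence
\[ \cdots\ra H^{i-1}(\Pi_s\times X')\ra H^i(X)\ra H^i(X^+)\oplus H^i(X')\xrightarrow{\rho_i}H^i(\Pi_s\times X')\ra\cdots. \]
For $i\leq n$, Proposition \ref{prop partial} identifies $H^i(X^+)$ with $H^i(P_s)\simeq H^i(\Pi_s)$. Under this identification, $\rho_i$ is the difference of the pull-backs along the two projections of $\Pi_s\times X'$. Thus $\rho_0$ is surjective and $\rho_i$ is injective for $0<i\leq n$. The K\"unneth formula then gives
\[ H^i(X)\simeq\operatorname{coker}\rho_{i-1}\simeq\bigoplus_{\substack{a+b=i-1\\ a,b>0}}H^a(\Pi_s)\otimes H^b(X')\qquad\text{for }0<i\leq n. \]
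A non-zero summand has $a\geq 2$ and, by induction, $b\geq 3|S'|-1$. Therefore $i\geq 3|S|-1$.
\end{proof}

We write $Y_\sigma=Y_{\sigma,[r]}$ and $X_\sigma=X(\emptyset,[r])$.

\begin{cor}\label{cor connected}
If $3r-2\geq n$, then $X_\sigma$ is simply connected and $H^i(X_\sigma)=0$ for $0<i\leq n$ and all $\ell$. If moreover $k=\CC$, then $X_\sigma$ is $n$-connected.
\end{cor}
\begin{proof}
The first claim is Lemma \ref{lem XAS} together with Theorem \ref{thm join}. Over $\CC$, the integral homology groups are finitely generated, so they vanish in degrees $0<i\leq n$. We conclude by the Hurewicz theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm connected}]
Apply Corollary \ref{cor connected} with $K$ a point and $r=1+\lceil(n-1)/3\rceil$. The dimension is given by Lemma \ref{lem XAS}.
\end{proof}

\section{Realisation of finite complexes}\label{sec realisation}

In this section $k=\CC$. We fix $N\geq 2$ and a finite connected simplicial complex $K$ with finite fundamental group. This is no loss of generality, as every finite CW complex is homotopy equivalent to a finite simplicial complex.

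\subsection{Maps from skeleta of classifying spaces}

The variety that we will contract is a quotient of a complete intersection by a finite group $G$. In general, $G$ is larger than $\pi_1(K)$.

\begin{lemma}\label{lem group}
There is a finite group $G$ and a map $BG^{(N)}\ra K$ which is surjective on fundamental groups.
\end{lemma}
\begin{proof}
We use the bar construction for $BG$, which is functorial and has finite skeleta. For $G=\pi_1(K)$, there is a map $BG^{(2)}\ra K$ inducing the identity on $\pi_1$.

Suppose we have a finite group $G$ and a $\pi_1$-surjective map $BG^{(j)}\ra K$ with $j\geq 2$. The obstruction to extending its restriction to $BG^{(j-1)}$ over $BG^{(j+1)}$ is a class in the group cohomology $H^{j+1}(G,\pi_j(K))$. Choose a free profinite group $\Phi$ mapping onto $G$. It has cohomological dimension at most $1$, and hence strict cohomological dimension at most $2$ \cite[Chapter I, \S3]{SerreGC}. As $j+1\geq 3$, we have
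\[ \varinjlim_{G'}H^{j+1}(G',\pi_j(K))=H^{j+1}(\Phi,\pi_j(K))=0, \]
where $G'$ runs over the finite quotients of $\Phi$ lying over $G$. So the obstruction vanishes on some $G'$. By naturality, we obtain a $\pi_1$-surjective map $(BG')^{(j+1)}\ra K$, and we conclude by induction.
\end{proof}

We now apply Proposition \ref{prop folding} to this map. It gives a finite simplicial complex $L\simeq BG^{(N)}$ and, for each simplex $\alpha$ of $L$, a contractible subcomplex $K_\alpha\subset K$. These satisfy $K_\alpha\subset K_\beta$ for $\beta\subset\alpha$, and for each simplex $\sigma$ of $K$ the subcomplex
\[ L_\sigma=\{\alpha\in L:\sigma\in K_\alpha\} \]
is non-empty and connected.

Let $\wh L$ be the universal cover of $L$. It is a finite $(N-1)$-connected simplicial complex with a free action of $G$. For a simplex $\alpha$ of $\wh L$, we write $K_\alpha$ for the subcomplex attached to its image in $L$. The cells $\alpha\times\sigma$ with $\sigma\in K_\alpha$ form a polyhedral subcomplex $E\subset\wh L\times K$. The fibre of $E\ra\wh L$ over an interior point of $\alpha$ is $K_\alpha$, which is contractible. Hence $E\ra\wh L$ is a homotopy equivalence \cite{Smale}, and $E$ is $(N-1)$-connected.

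\subsection{Construction of the variety}\label{sec construction}

Fix $n>N+\dim L+\dim K$ and $r\geq 1$. With $m$ and $d(\sigma,J)$ as in \S\ref{sec connected}, let
\[ d=(m+1)(\dim L+1)+1+\max_\sigma d(\sigma,[r]). \]
We apply Proposition \ref{prop system} with some $M>2d$ to obtain the varieties $Y_\sigma\subset P_{[r]}$.

Let $V$ be the direct sum of one copy $V_a$ of $\CC^{m+1}$ for each vertex $a$ of $\wh L$, permuted by $G$, and of $2d+2$ copies of the regular representation of $G$. Let $P_0=\PP(V)$. As $V$ is a free $\CC[G]$-module, each eigenspace of a non-trivial element of $G$ has dimension at most $\frac12\dim V$. Hence the locus in $P_0$ where $G$ does not act freely has codimension greater than $d$.

For a simplex $\alpha$ of $\wh L$, let $\Lambda_\alpha=\PP(\bigoplus_{a\in\alpha}V_a)\subset P_0$. Then $\Lambda_\alpha\cap\Lambda_\beta=\Lambda_{\alpha\cap\beta}$. The group $G$ acts freely on the union of the $\Lambda_\alpha$, because it permutes the simplices of $\wh L$ freely. Let $P=P_0\times P_{[r]}$, with $G$ acting on the first factor, and let
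\[ \wh Z=\bigcup_{\alpha\times\sigma\subset E}\Lambda_\alpha\times Y_\sigma\ \subset P,\qquad Z=\wh Z/G\ \subset\ Q=(P_0/G)\times P_{[r]}. \]
By the choice of $d$, we have $\dim Z\leq d-2$.

We apply Lemma \ref{lem bertini} to $Z\subset Q$ and the projections to $P_1,\dots,P_r$. For $F$, we take the union of the image of the non-free locus and the loci $\{x_j\in\Pi_j\}$ for $j\in[r]$. We obtain a normal subscheme $W\subset Q$ of dimension $d$ containing $Z$. Its preimage $\wh W\subset P$ is a complete intersection of ample divisors on which $G$ acts freely. By Lemma \ref{lem lefschetz}, $\wh W$ is connected, so $W$ is a normal projective variety.

\begin{prop}\label{prop ZW}
The inclusion $Z\subset W$ is $N$-connected.
\end{prop}
\begin{proof}
The sets $\Lambda_\alpha\times Y_\sigma$ intersect in the same way as the cells of $E$, by \eqref{eq intersections}. Each inclusion $\Lambda_\alpha\times Y_\sigma\subset P$ is $n$-connected, by Lemma \ref{lem lefschetz} and the inequality $2\dim\Lambda_\alpha+1\geq 2m+1\geq n$. So Lemma \ref{lem nerve} gives an $N$-connected map $E\times P^{(N)}\ra\wh Z$ whose composition with $\wh Z\subset P$ is homotopic to the projection.

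This projection is $N$-connected, because $E$ is $(N-1)$-connected. Hence $\wh Z\subset P$ is $N$-connected. Since $\wh W\subset P$ is $d$-connected and $d>N$, the inclusion $\wh Z\subset\wh W$ is $N$-connected. The same then holds for the quotients by the free action of $G$.
\end{proof}

We now contract $Z$. For a simplex $\sigma$ of $K$, let $R_\sigma\subset P_0/G$ be the union of the images of the $\Lambda_\alpha$, for all $\alpha$ lying over a simplex of $L_\sigma$. It is closed, and it is non-empty and connected because $L_\sigma$ is. A point of $\Pi_{[r]\setminus I}\times Y^\circ_{\sigma,I}$ lies in $Y_\tau$ if and only if $\sigma\subset\tau$. Therefore
\begin{equation}\label{eq strata Z}
Z=\bigsqcup_{\sigma\in K}\ \bigsqcup_{\emptyset\neq I\subset[r]}R_\sigma\times\Pi_{[r]\setminus I}\times Y^\circ_{\sigma,I}.
\end{equation}

\begin{prop}\label{prop X}
There is a normal complete variety $X$ of dimension $d$ and a surjection $q\colon W\ra X$ whose fibres are the points of $W\setminus Z$ and the sets $R_\sigma\times\Pi_{[r]\setminus I}\times\{y\}$ for $y\in Y^\circ_{\sigma,I}$. It has the following properties.
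\begin{enumerate}[label=\emph{(\roman*)}, leftmargin=0.8cm]
\item The inclusion of $B=q(Z)$ in $X$ is $N$-connected.
\item $B$ is covered by Zariski closed subsets $B_\sigma$, for $\sigma\in K$, such that $B_\sigma\cap B_\tau=B_{\sigma\cap\tau}$ and $B_\sigma$ is homeomorphic to $X_\sigma$.
\item If $r=1$, there is a finite morphism $X\ra P_1$ which maps each $B_\sigma$ homeomorphically onto $Y_\sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
The listed sets are closed and connected, and they partition $W$ by \eqref{eq strata Z}. The open sets $V_j=W\cap\{x_j\notin\Pi_j\}$ for $j\in[r]$ are unions of these classes. They cover $Z$ by \eqref{eq strata Z}, and each of them contains $W\setminus Z$.

The projection $V_j\ra P_j\setminus\Pi_j$ is proper and constant on classes. Each of its fibres contains at most one point of $W\setminus Z$ and at most one class from each stratum of \eqref{eq strata Z}. Thus Lemma \ref{lem contraction} gives $X$ and $q$.

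For (i), the natural map from the pushout $W\cup_ZB$ to $X$ is a continuous bijection from a compact space to a Hausdorff space, and so is a homeomorphism. The inclusion $Z\subset W$ is an $N$-connected cofibration by Proposition \ref{prop ZW}. Hence its pushout $B\subset X$ is $N$-connected.

For (ii), let $B_\sigma$ be the image of $Z\cap((P_0/G)\times Y_\sigma)$. The latter sets are unions of classes, so the formula for intersections follows from \eqref{eq intersections}. Consider the Hausdorff space $\prod_{j\in[r]}(P_j/\Pi_j)$, in which each $\Pi_j$ is collapsed to a point. Both $B_\sigma$ and $X_\sigma$ are compact, and both map continuously and bijectively onto the image of $Y_\sigma$ in this space. So they are homeomorphic.

For (iii), if $r=1$ then $V_1=W$, and $X$ is the Stein factorisation of $W\ra P_1$. The claim about $B_\sigma$ follows from \eqref{eq strata Z}.
\end{proof}

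\subsection{The homotopy type}

\begin{proof}[Proof of Theorem \ref{main thm realisation}]
For (i), we take $r$ with $3r-2\geq n$ in \S\ref{sec construction}. By Corollary \ref{cor connected} and Proposition \ref{prop X}(ii), each $B_\sigma$ is $n$-connected. We apply Lemma \ref{lem nerve} to the cover of $B$ by the $B_\sigma$ and the map from $B$ to a point. This gives an $N$-connected map $K\ra B$. Its composition with $B\subset X$ is $N$-connected by Proposition \ref{prop X}(i).

For (ii), we perform the construction with $r=1$ and with $2N$ in place of $N$. By Proposition \ref{prop X}(iii), $X$ is projective. By the same statement and Lemma \ref{lem lefschetz}, each map $B_\sigma\ra P_1$ is $n$-connected. The $2N$-skeleton of $P_1$ is $\CC\PP^N$, so Lemma \ref{lem nerve} gives a $2N$-connected map $K\times\CC\PP^N\ra B$. We compose it with $B\subset X$ as before.
\end{proof}

\subsection{Corollaries and comparisons with previous results}

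\begin{cor}\label{cor postnikov}
Let $T$ be a connected CW complex with finite fundamental group and finitely generated homotopy groups. For every $N$, there is a normal complete complex variety of positive dimension whose $N$-th Postnikov section is homotopy equivalent to that of $T$.
\end{cor}
\begin{proof}
By \cite{Wall}, we may assume that $T$ has finite skeleta. We may also assume $N\geq 1$. Now apply Theorem \ref{main thm realisation}(i) to $T^{(N+1)}$, with $N+1$ in place of $N$.
\end{proof}

For $T=K(G,1)$, this removes the factor $K(\ZZ,2)$ from the approximations of \cite{Serre,AH}. That is impossible for smooth complete varieties and for projective varieties, since their second Betti number is positive. Similarly, Theorem \ref{main thm realisation}(ii) shows that any non-trivial Massey product on a finite simply connected complex survives on some simply connected normal projective variety, in contrast with \cite{DGMS}.

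\begin{rmk}\label{rmk limits}
Our results have the following limits.
\begin{enumerate}[leftmargin=0.8cm]
\item Theorem \ref{main thm realisation} fails for $K=S^1$, because the first Betti number of a normal complete variety is even. We do not determine which complexes with infinite fundamental group can be approximated.
\item A complete variety of positive dimension has non-zero cohomology in its top degree, so the dimension in Theorem \ref{main thm connected} must grow with $n$. We do not know the optimal rate of growth.
\item We do not decide whether a normal non-complete variety of positive dimension can be \'etale contractible in positive characteristic. Theorem \ref{main thm connected} shows that a proof of the contrary must use cohomology in unbounded degrees, or treat complete varieties separately.
\end{enumerate}
\end{rmk}

\appendix
\section{A folding trick}\label{appendix}

We prove the combinatorial statement used in \S\ref{sec realisation}. It is a simplicial relative of the theorem of Walsh \cite{Walsh} on deforming $\pi_1$-surjective maps to maps with connected fibres. The proof adapts the folding of graphs introduced by Stallings \cite{Stallings}.

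\begin{prop}\label{prop folding}
Let $K$ be a finite connected simplicial complex. Let $f\colon L_0\ra K$ be a map from a finite connected CW complex which is surjective on fundamental groups. Then there is a finite simplicial complex $L\simeq L_0$ and there are contractible subcomplexes $K_\alpha\subset K$, indexed by the simplices $\alpha$ of $L$, such that
\begin{enumerate}[label=\emph{(\roman*)}, leftmargin=0.8cm]
\item $K_\alpha\subset K_\beta$ whenever $\beta\subset\alpha$;
\item for each simplex $\sigma$ of $K$, the subcomplex $L_\sigma=\{\alpha\in L:\sigma\in K_\alpha\}$ is non-empty and connected.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $L_0$ is a simplicial complex and that $f$ is simplicial. Fix a vertex $e_0$ of $L_0$ and let $v_0=f(e_0)$. By a \emph{path}, we mean a finite sequence of vertices in which consecutive terms are equal or adjacent. Two paths are homotopic relative to their ends if and only if they are related by a sequence of moves
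\[ (v,v)\leftrightarrow(v)\qquad\text{and}\qquad(v,u,w)\leftrightarrow(v,w)\quad\text{for }\{v,u,w\}\text{ a simplex}. \]

\emph{Step 1: the initial complex.} For each vertex $v$ of $K$, choose a path $\gamma_v$ from $v_0$ to $v$, with $\gamma_{v_0}=(v_0)$. Let $(v,w)$ be an ordered pair of adjacent vertices. As $f$ is surjective on $\pi_1$, we can choose a closed path $\beta_{vw}$ in $L_0$ based at $e_0$ and a sequence of moves from $\gamma_v\cdot w$ to $f(\beta_{vw})\cdot\gamma_w$.

For each $\gamma_v$, and for each path occurring in these sequences, attach to $L_0$ at $e_0$ a subdivided arc mapping onto that path. We obtain a finite complex $L_1\simeq L_0$ with a simplicial map $f\colon L_1\ra K$. For $\alpha\in L_1$, let $K_\alpha=\{\sigma:\sigma\cup f(\alpha)\in K\}$ be the closed star of $f(\alpha)$. These subcomplexes are contractible and satisfy (i).

\emph{Step 2: folding.} We start with $L=L_1$. Suppose there are a simplex $\sigma$ of $K$, a vertex $v\in\sigma$, and vertices $a,b$ in different components of $L_\sigma$ which lie in the same component of $L_v$. Choose an embedded arc $\delta$ of edges from $a$ to $b$ in $L_v$, and attach to $L$ the cone over $\delta$ with a new vertex $c$. This does not change the homotopy type of $L$. We let $K_\alpha$ be the closed simplex $\sigma$ for $\alpha=\{c\},\{a,c\},\{b,c\}$, and we let $K_\alpha=\{v\}$ for the other new simplices. Then (i) still holds.

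If $\tau$ is a face of $\sigma$, then $L_\tau$ acquires the single new vertex $c$, which is joined to $a$ and $b$ in $L_\tau$. All other $L_\tau$ are unchanged. Thus $\sum_\tau|\pi_0(L_\tau)|$ strictly decreases. After finitely many steps, we obtain a complex $L$ such that $\pi_0(L_\sigma)\ra\pi_0(L_v)$ is injective whenever $v\in\sigma$. In particular, $L$ has the following property.
\begin{itemize}[leftmargin=0.9cm]
\item[$(*)$] If two vertices of $L_\sigma$ lie in the same component of $L_v$ for one vertex $v\in\sigma$, then they do so for every vertex $v\in\sigma$.
\end{itemize}

\emph{Step 3: lifting paths.} A vertex $e$ of $L_1$ belongs to $L_\sigma$ whenever $f(e)\in\sigma$. An edge $\{e,e'\}$ of $L_1$ belongs to both $L_{f(e)}$ and $L_{f(e')}$. Consider two paths in $L_1$ over the same path $(v_1,\dots,v_t)$ of $K$. By $(*)$ and induction on $t$, if they start in the same component of $L_{v_1}$, then they end in the same component of $L_{v_t}$.

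Call a path $\gamma$ from $v_0$ to $v$ \emph{liftable} if it is the image of a path in $L_1$ starting at $e_0$. By the previous paragraph, the component $C(\gamma)$ of $L_v$ containing the end of a lift depends only on $\gamma$. Moreover, $C(\gamma)=C(\gamma')$ implies $C(\gamma\cdot\epsilon)=C(\gamma'\cdot\epsilon)$ whenever the latter two paths are liftable.

We claim that liftable paths differing by one move have the same component $C$. This is clear for the first kind of move. For the second kind, let $\sigma=\{v,u,w\}$. Let the two lifts pass through $(e_v,e_u,e_w)$ and $(e'_v,e'_w)$ respectively. The vertices $e'_v,e_v,e_u$ lie in $L_\sigma$. The first two are connected in $L_v$ and the last two are connected in $L_u$, so all three are connected in $L_w$ by $(*)$. Hence $e_w$ and $e'_w$ are connected in $L_w$, and the claim follows.

\emph{Step 4: connectedness.} Let $C_v=C(\gamma_v)$. As $\beta_{vw}$ is closed, we have $C(f(\beta_{vw}))=C_{v_0}$. Step 3 then gives
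\[ C(\gamma_v\cdot w)=C(f(\beta_{vw})\cdot\gamma_w)=C_w \]
for all adjacent vertices $v$ and $w$.

Let $e$ be a vertex of $L_1$ with $f(e)=v$ and $e\in C_v$, and let $w$ be adjacent to $v$. A lift of $\gamma_v\cdot w$ ends with two vertices $e'\in C_v$ and $e''\in C_w$. By $(*)$, the vertices $e$ and $e'$ are connected in $L_w$, and so $e\in C_w$. Consequently, every neighbour of $e$ in $L_1$ lying over $w$ is in $C_w$, and every neighbour lying over $v$ is in $C_v$. As $e_0\in C_{v_0}$ and $L_1$ is connected, we deduce that $e\in C_{f(e)}$ for all vertices $e$ of $L_1$.

If a vertex $e$ of $L_1$ lies in $L_w$, then $w$ is equal or adjacent to $f(e)$, and hence $e\in C_w$. Each vertex of $L_w$ added in Step 2 is joined in $L_w$ to an earlier vertex. Therefore $L_w=C_w$ is connected for every vertex $w$ of $K$.

Finally, let $\sigma$ be a simplex of $K$ and let $v\in\sigma$. Then $L_\sigma$ contains the end of a lift of $\gamma_v$, so it is non-empty. It is connected because $\pi_0(L_\sigma)\ra\pi_0(L_v)$ is injective.
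\end{proof}

\end{document}
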